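# A short proof of the Sell–Sieron theorem on Toeplitz factors with a one-point boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sell and Sieron proved that a Toeplitz subshift whose semicocycle has an isolated discontinuity value has a factor with the same odometer and a single discontinuity. We give a short proof that uses only minimality, compactness and the universal property of the maximal equicontinuous factor. We also reprove their partial converse for subshifts with separated holes, and sharpen the two results to a necessary and sufficient condition in that class.

## 1. Setting and results

Let $A$ be a finite alphabet and let $\sigma$ be the left shift on $A^{\mathbb Z}$. An integer $i$ is a *$p$-hole* of $x\in A^{\mathbb Z}$ if $x$ is not constant on $i+p\mathbb Z$. The word $x$ is *Toeplitz* if no integer is a $p$-hole for every $p\ge1$. Throughout, $x$ is a non-periodic Toeplitz word and $X$ is its orbit closure.

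Fix a *period structure* $p_1\mid p_2\mid\cdots$ of $x$. This means that no integer is a $p_l$-hole for every $l$, and that the set of $p_l$-holes is neither $\mathbb Z$ nor the set of $p$-holes for some $p<p_l$. The *associated odometer* is the compact group $\Omega=\varprojlim\mathbb Z/p_l\mathbb Z$ with the map $\xi\mapsto\xi+1$. It contains $\mathbb Z$ as a dense subgroup and has a basis of clopen sets.

We use two classical facts, valid for every Toeplitz word.

* **(T1)** $X$ is minimal [JK, Theorem 4].
* **(T2)** There is a factor map $\pi\colon X\to\Omega$ with $\pi(x)=0$, and it is the *maximal equicontinuous factor*: every factor map from $X$ onto an equicontinuous system equals $h\circ\pi$ for some factor map $h$ [W, Theorem 2.2 and Corollary 2.4].

The universal property in (T2) determines the associated odometer up to isomorphism. Isomorphic odometers are always identified by the isomorphism that fixes $\mathbb Z$.

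Let $F_x\subseteq\Omega\times A$ be the closure of $\{(n,x(n)):n\in\mathbb Z\}$, and put

$$L_x(\xi)=\{a:(\xi,a)\in F_x\},\qquad B_x=\{\xi\in\Omega:|L_x(\xi)|\ge2\}.$$

The set $B_x$ is the *boundary* of the separating cover, also called the set of discontinuities of the semicocycle $n\mapsto x(n)$.

The factor maps from $X$ onto subshifts are exactly the maps

$$\Psi(y)=\bigl(f(\sigma^ny)\bigr)_{n\in\mathbb Z},$$

where $f$ is a continuous function from $X$ to a finite alphabet. Since $f$ depends on finitely many coordinates, $z=\Psi(x)$ is again Toeplitz. Its orbit closure is $\Psi(X)$. We call $z$ a *factor over $\Omega$* if its associated odometer is $\Omega$.

The main theorem is the following.

**Theorem A** (Sell–Sieron [SS, Theorem 5.2]). *If $(\omega,a)$ is an isolated point of $F_x\cap(B_x\times A)$, then $x$ has a factor $z$ over $\Omega$ with $B_z=\{\omega\}$.*

It has a partial converse. The word $x$ has *separated holes* if the least distance between two $p_l$-holes tends to infinity with $l$. Distinct letters $a,b$ form an *isolated value pair* of $x$ at $\omega$ if $\omega$ is an isolated point of $\{\xi:a,b\in L_x(\xi)\}$.

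**Theorem B** (Sell–Sieron [SS, Theorem 5.4]). *Let $x$ have separated holes. If some factor over $\Omega$ has an isolated value pair, then so does $x$.*

### Previous proofs

The main difficulty in Theorem A is to show that the factor keeps the whole odometer. The proof in [SS], the only written proof I know, has four stages:

1. A recognisability lemma shows that long words determine their position modulo $p_l$. It is used to build a sliding block code.
2. Two inclusions are proved for the hole sets of the factor, one of them by a finite-subcover argument.
3. These inclusions are used to show that each $p_l$ divides a term of a period structure of the factor.
4. The arithmetic classification of odometers then identifies the two odometers.

A second route is implicit in [SS, Remark 5.3], which notes that a semicocycle with one discontinuity is invariant under no rotation. One can then quote the representation theorem of Downarowicz and Durand [DD, Theorem 5.2], by which such a semicocycle generates an almost one-to-one extension of $\Omega$. This moves the work into that theorem. Its proof, as given in [FK, Theorem 2.5], builds a map to $\Omega$ from accumulation points, proves it well defined using the density of certain graphs in the graph closure, and shows that it is almost one-to-one. A further result then gives maximality.

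### What is new

Theorems A and B are due to Sell and Sieron, and the factor we construct is the same as theirs. The contribution is a shorter proof of Theorem A that needs none of stages 1–4, no representation theorem, and no facts about almost one-to-one extensions.

The idea of excluding a rotation by looking at discontinuities comes from [DD] and [FK, Proposition 2.3]. We apply it to a continuous function on $X$ instead of a semicocycle on $\Omega$. On $X$ the map $\pi$ is already available, so the argument reduces to taking one convergent subsequence, and maximality is inherited from $\pi$.

The same viewpoint proves Theorem B. It also gives Theorem C in Section 4, which closes the gap between the sufficient and the necessary condition of [SS] for separated holes. To my knowledge Theorem C is new.

## 2. Proof of Theorem A

Write $X_\xi=\pi^{-1}(\xi)$ for the fibre over $\xi$. Let $f$ be a continuous function from $X$ to a finite alphabet. Since $X$ is compact and the orbit of $x$ is dense, the closure of $\{(n,f(\sigma^nx)):n\in\mathbb Z\}$ is $\{(\pi(y),f(y)):y\in X\}$. Hence

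$$L_x(\xi)=\{y(0):y\in X_\xi\}\qquad\text{and}\qquad L_z(\xi)=f(X_\xi),\tag{1}$$

the second identity holding whenever $f$ defines a factor $z$ over $\Omega$.

**Step 1: the factor.** By hypothesis, $\omega$ has a clopen neighbourhood $V$ in which it is the only point $\xi$ such that $L_x(\xi)$ contains both $a$ and another letter. Define the continuous function

$$f(y)=\begin{cases}1&\text{if }y(0)=a\text{ and }\pi(y)\in V,\\0&\text{otherwise.}\end{cases}$$

By the first identity in (1),

$$f\text{ is non-constant on }X_\xi\iff\xi=\omega.\tag{2}$$

Let $\Psi$ be the factor map defined by $f$, and put $z=\Psi(x)$ and $Y=\Psi(X)$.

**Step 2: if $\Psi(y)=\Psi(y')$, then $\pi(y)=\pi(y')$.** Put $g=\pi(y')-\pi(y)$ and take any $u\in X_\omega$. By minimality there are integers $n_k$ with $\sigma^{n_k}y\to u$. After passing to a subsequence, $\sigma^{n_k}y'$ converges to some $u'$. For every $k$,

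$$f(\sigma^{n_k}y')=f(\sigma^{n_k}y),\qquad \pi(\sigma^{n_k}y')=\pi(\sigma^{n_k}y)+g.$$

In the limit, $f(u')=f(u)$ and $\pi(u')=\omega+g$. So every value that $f$ takes on $X_\omega$ is also taken on $X_{\omega+g}$. By (2), $g=0$.

**Step 3: conclusion.** By Step 2, $\pi=\rho\circ\Psi$ for a map $\rho\colon Y\to\Omega$. This map is onto and equivariant. It is continuous because $\Psi$, a continuous surjection of compact metric spaces, is a quotient map.

Let $q$ be a factor map from $Y$ onto an equicontinuous system. By (T2), $q\circ\Psi=h\circ\pi=h\circ\rho\circ\Psi$ for some factor map $h$, so $q=h\circ\rho$. Thus $\rho$ is the maximal equicontinuous factor of $Y$, and $z$ is a factor over $\Omega$. Now (1) and (2) give $B_z=\{\omega\}$. ∎

## 3. Proof of Theorem B

With separated holes, a factor map reads only one coordinate near any given fibre.

**Lemma.** *Let $x$ have separated holes, let $z$ be a factor over $\Omega$, and let $\omega\in\Omega$. There are an integer $j$, a map $\phi$ from $A$ to the alphabet of $z$, and a neighbourhood $W$ of $\omega$ such that*

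$$L_z(\xi)=\phi\bigl(L_x(\xi+j)\bigr)\qquad\text{for all }\xi\in W.\tag{3}$$

*Proof.* Let the integer $\omega_l$ represent $\omega$ modulo $p_l$. By continuity of $\pi$, every $y\in X_\omega$ is a limit of shifts $\sigma^nx$ with $n\equiv\omega_l\pmod{p_l}$. So if the coordinate $y(i)$ is non-constant on $X_\omega$, then $i+\omega_l$ is a $p_l$-hole of $x$ for every $l$. Since the holes are separated, at most one $i$ has this property. Hence there is a $j$ such that each $y\in X_\omega$ is determined by $y(j)$.

Let $f$ define $z$, and choose $\phi$ such that $f(y)=\phi(y(j))$ for $y\in X_\omega$. The set $K=\{y\in X:f(y)\ne\phi(y(j))\}$ is clopen, hence compact, and it misses $X_\omega$. Therefore $W=\Omega\setminus\pi(K)$ is a neighbourhood of $\omega$, and $f(y)=\phi(y(j))$ on every fibre over $W$. Since $\sigma^jX_\xi=X_{\xi+j}$, identity (3) follows from (1). ∎

*Proof of Theorem B.* Let $c,d$ be an isolated value pair at $\omega$ of a factor $z$ over $\Omega$. By (3), there are $a,b\in L_x(\omega+j)$ with $\phi(a)=c$ and $\phi(b)=d$. In particular $a\neq b$. If $\xi$ is close enough to $\omega$ and $a,b\in L_x(\xi+j)$, then (3) gives $c,d\in L_z(\xi)$, so $\xi=\omega$. Thus $a,b$ is an isolated value pair of $x$ at $\omega+j$. ∎

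## 4. An exact criterion

For $S\subseteq A$, let

$$D_S=\{\xi\in\Omega: L_x(\xi)\text{ meets both }S\text{ and }A\setminus S\}.$$

**Theorem C.** *Let $x$ have separated holes. The following are equivalent.*

* *(i) For some $S\subseteq A$, the set $D_S$ has an isolated point.*
* *(ii) Some factor $z$ over $\Omega$ has $|B_z|=1$.*
* *(iii) Some factor $z$ over $\Omega$ has finite boundary $B_z$.*

*The implication (i) ⇒ (ii) holds without separated holes.*

*Proof.* (i) ⇒ (ii). Choose a clopen set $V$ with $V\cap D_S=\{\omega\}$. In Step 1 of Section 2, replace the condition $y(0)=a$ by $y(0)\in S$. Then (2) still holds, and Steps 2 and 3 apply unchanged.

(ii) ⇒ (iii) is trivial.

(iii) ⇒ (i). We first show that $B_z\ne\emptyset$. Otherwise, by (1), the function defining $z$ is constant on every fibre. It then descends to a continuous function on $\Omega$, which depends only on the residue modulo some $p_l$. So $z$ is periodic and its odometer $\Omega$ is finite. Then $(p_l)$ is eventually constant and $x$ is periodic, a contradiction.

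Choose $\omega\in B_z$ and $c\in L_z(\omega)$. Apply the Lemma and put $S=\phi^{-1}(c)$. For $\xi\in W$, identity (3) shows that $\xi+j\in D_S$ if and only if $L_z(\xi)$ contains both $c$ and another letter. This holds for $\xi=\omega$, and it holds for only finitely many $\xi$. Hence $\omega+j$ is an isolated point of $D_S$. ∎

The hypothesis of Theorem A is condition (i) with $|S|=1$. Since $D_S=D_{A\setminus S}$ and $D_\emptyset=\emptyset$, that hypothesis is also necessary for (iii) when $x$ has separated holes and $|A|\le3$.

For any alphabet, if $\omega$ is an isolated point of $D_S$, then any $a\in L_x(\omega)\cap S$ and $b\in L_x(\omega)\setminus S$ form an isolated value pair. So Theorem C also contains the necessary condition of [SS, Corollary 5.5].
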